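# A universal golden ratio algorithm with optimal residual complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malitsky's adaptive golden ratio algorithm solves monotone variational inequalities with a locally Lipschitz operator. It uses one operator value and one proximal step per iteration, and no linesearch. We give an anchored and restarted version with the same iteration cost whose iterates converge for every continuous monotone operator. If the operator is locally $\nu$-Hölder, the best residual after $k$ iterations is $O(k^{-(1+\nu)/2})$. The method is not given $\nu$, the Hölder constant, the distance to a solution, or the target accuracy. A matching lower bound shows that this rate is optimal for every $\nu\in(0,1]$.

## 1. Problem and results

Let $V$ be a finite-dimensional Euclidean space. We seek $z^*$ such that
$$\langle F(z^*),z-z^*\rangle+g(z)-g(z^*)\ge 0\qquad\forall z\in V .$$
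Equivalently, $0\in Mz^*$, where $M=F+\partial g$. We assume throughout:

**(A)** The function $g$ is proper, convex and lower semicontinuous. The operator $F:\operatorname{dom}g\to V$ is monotone and uniformly continuous on bounded sets. The solution set $S$ is nonempty.

The continuity assumption holds whenever $F$ is continuous on the closure of $\operatorname{dom}g$.

We measure accuracy by the residual $\operatorname{res}(z)=\operatorname{dist}(0,Mz)$. It controls both the natural residual and the restricted gap. Indeed, for $z\in\operatorname{dom}\partial g$, $u\in\operatorname{dom}g$ and $\lambda>0$,
$$\|z-\operatorname{prox}_{\lambda g}(z-\lambda F(z))\|\le\lambda\operatorname{res}(z),\qquad \langle F(u),z-u\rangle+g(z)-g(u)\le\|z-u\|\operatorname{res}(z).\tag{1}$$

### Previous results

**Adaptive methods without linesearch.** Malitsky [1] proved that his method, aGRAAL, converges for locally Lipschitz $F$. He also obtained an ergodic $O(1/k)$ gap bound and R-linear convergence under an error bound. Alacaoglu, Böhm and Malitsky [2] and Soe, Tam and Vetrivel [3] removed the stepsize cap and enlarged the parameter range. Ou, Themelis and Latafat [4] gave an adaptive forward-reflected-backward method with best-iterate residual $O(k^{-1/2})$. All these results require local Lipschitz continuity.

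**Accelerated methods.** With a known global Lipschitz constant, anchoring gives residual $O(1/k)$ [5], even with one operator call per iteration [6]. For locally Lipschitz $F$, the backtracking method of Lu and Mei [7] reaches residual $\varepsilon$ in $O(\varepsilon^{-1}\log\varepsilon^{-1})$ calls. The restarted anchored extragradient method of Sun, Zhang and Zhao [8] converges without a Lipschitz assumption and retains its complexity guarantees when $F$ is Lipschitz.

**Hölder operators.** For the gap, the rate $O(k^{-(1+\nu)/2})$ is known [9, 10]. The best residual rates I know of are much slower. Dang and Lan [11] obtained $O(k^{-\nu/2})$ for a projected residual. Zhang [12] obtained
$$\operatorname{res}=O\big(k^{-\nu/2}\sqrt{\log k}\big),\qquad\text{and, for }\nu>\tfrac13,\qquad \operatorname{res}=O\big(k^{-(3\nu-1)/2}\sqrt{\log k}\big).$$
Zhang's stepsizes depend on the Hölder exponent and constant.

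### New results

The algorithm of Section 2 takes only a pair $v_0\in My_0$ and an arbitrary number $r_0>0$. Such a pair is obtained from any $z$ by setting $y_0=\operatorname{prox}_g(z)$ and $v_0=F(y_0)+z-y_0$. We assume $v_0\ne0$, since otherwise $y_0\in S$.

Each iteration evaluates $F$ once and a proximal map of $g$ once. It produces an iterate $z$ and a certificate $v\in Mz$. Let $N(\varepsilon)$ be the total number of iterations until a certificate with $\|v\|\le\varepsilon$ appears. Put
$$\tau_0=\|v_0\|,\qquad D=\operatorname{dist}(y_0,S),\qquad \bar D=\max\{D,r_0\}.$$
The letter $C$ denotes absolute constants, which may change from line to line.

**Theorem 1.** Assume (A).

**(a)** The whole sequence of iterates converges to a point of $S$.

**(b)** Suppose that $\|F(z)-F(z')\|\le H\|z-z'\|^\nu$ on $\operatorname{dom}g\cap\mathbb B(y_0,67\bar D)$, for some $\nu\in(0,1]$. Then, for all $\varepsilon\in(0,\tau_0)$,
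$$N(\varepsilon)\le \frac{C}{\nu^{6}}\left[\Big(\frac{H\bar D^\nu}{\varepsilon}\Big)^{2/(1+\nu)}+\log\frac{2\tau_0}{\varepsilon}+\log\frac{\bar D}{r_0}\right].$$
Moreover, for each fixed problem, $N(\varepsilon)=o(\varepsilon^{-2/(1+\nu)})$ as $\varepsilon\to0$.

**(c)** Suppose in addition that $\operatorname{dist}(z,S)\le\kappa\operatorname{res}(z)^q$ whenever $\operatorname{res}(z)\le\eta$, where $q\in(0,1]$ and $0<\eta\le\tau_0$. If $q\nu<1$, then $N(\varepsilon)=O(\varepsilon^{-2(1-q\nu)/(1+\nu)})$. If $q=\nu=1$, the iterates converge R-linearly and
$$N(\varepsilon)\le C\left[(1+H\kappa)\log\frac{2\tau_0}{\varepsilon}+\frac{H\bar D}{\eta}+\log\frac{\bar D}{r_0}\right].$$

**Theorem 2.** Let $\nu\in(0,1]$, $H,D>0$, $k\ge1$ and $g=0$. Consider any deterministic algorithm on $\mathbb R^{2k+2}$ that evaluates $F$ at most $k$ times. There is a monotone $F$, globally $\nu$-Hölder with constant $H$ and having a zero of norm $D$, for which the output $\hat z$ satisfies
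$$\|F(\hat z)\|\ge\frac{HD^\nu}{2(k+1)^{(1+\nu)/2}}.$$

These theorems improve on the results above in three ways.

1. Convergence with one call per iteration and no linesearch no longer requires local Lipschitz continuity.
2. For locally Lipschitz $F$, the residual complexity of such methods falls from $O(\varepsilon^{-2})$ [4] to the optimal $O(\varepsilon^{-1})$. This also removes the logarithmic factor in [7].
3. For every $\nu<1$, the rate exponent rises from $\max\{\nu,3\nu-1\}/2$ to the optimal $(1+\nu)/2$, without knowledge of any problem constant. For $\nu=\frac12$, the complexity falls from about $\varepsilon^{-4}$ to $\varepsilon^{-4/3}$.

By (1), part (b) also gives the $O(1/k)$ gap rate of [1], without averaging. The error bound assumed in [1] implies the one in (c) with $q=1$.

The results concern a modification of aGRAAL, not the original iteration. The residual bounds hold for the best iterate, which the certificates identify. The numerical constants are not optimized.

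**Ideas used.** The basic iteration and its one-step estimate come from [1]. Bounding sums of stepsizes follows [2], and using an additive slack for Hölder continuity follows Nesterov [13]. Recursive regularization is due to Allen-Zhu [14]; see [15, 16] for minimax problems and variational inequalities. The outer correction is the hybrid proximal extragradient step of Solodov and Svaiter [17].

## 2. The algorithm

The method consists of successive *runs*. A run approximates the resolvent $J_Tx=(\mathrm{Id}+TM)^{-1}x$.

### Procedure Run$(x,r,\tau;y,v)$

Put $T=r/\tau$. The input will always satisfy
$$v\in My,\qquad \|y+Tv-x\|\le\tfrac54r.\tag{2}$$
A run is divided into *stages* $j=0,1,\dots$, with
$$\mu_j=\frac{2^j}{T},\qquad \rho_j=\frac{r}{256\cdot2^j(j+1)(j+2)},\qquad h_j=g+\frac{\mu_j}{2}\|\cdot-c_j\|^2 .$$
Initialize $j=0$, $c_0=x$, $z^0=z^1=y$, $\bar z^0=2y+Tv-x$ and $\lambda_0=T$. For $k=1,2,\dots$, perform the following iteration.

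1. Set
$$\lambda_k=\min\left\{\frac98\lambda_{k-1},\ \frac{\|z^k-z^{k-1}\|^2+\lambda_{k-1}\mu_j\rho_j^2}{16\lambda_{k-1}\|F(z^k)-F(z^{k-1})\|^2},\ \frac1{\mu_j}\right\}.\tag{3}$$
A fraction with zero denominator is read as $+\infty$.

2. Set
$$\bar z^k=\frac{z^k+3\bar z^{k-1}}4,\qquad z^{k+1}=\operatorname{prox}_{\lambda_kh_j}\big(\bar z^k-\lambda_kF(z^k)\big).$$

3. Set
$$w^{k+1}=\frac{\bar z^k-z^{k+1}}{\lambda_k}+F(z^{k+1})-F(z^k),\qquad v^{k+1}=w^{k+1}-\mu_j(z^{k+1}-c_j).$$
If $\|z^{k+1}+Tv^{k+1}-x\|\le r/16$, return $(z^{k+1},v^{k+1})$.

4. If the stepsizes computed in stage $j$ sum to at least $128/\mu_j$, declare the stage *completed*. In that case set $a_j=z^{k+1}$ and $c_{j+1}=(c_j+a_j)/2$, and increase $j$ by one.

Step 2 needs one proximal map of $g$, because
$$\operatorname{prox}_{\lambda h_j}(z)=\operatorname{prox}_{\frac{\lambda}{1+\lambda\mu_j}g}\Big(\frac{z+\lambda\mu_jc_j}{1+\lambda\mu_j}\Big).$$
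Its optimality condition gives $v^{k+1}\in Mz^{k+1}$. The only new operator value in the iteration is $F(z^{k+1})$.

### Main loop

Set $x_0=y_0$ and $\tau_i=2^{-i}\tau_0$. For *levels* $i=0,1,\dots$, do the following.

1. Set $r=r_i$ and $(y,v)=(y_i,v_i)$.
2. Replace $(y,v)$ by the output of Run$(x_i,r,\tau_i;y,v)$. If $\|v\|>\tau_i/2$, double $r$ and repeat this step.
3. Set $R_i=r$, $r_{i+1}=R_i/4$ and $(y_{i+1},v_{i+1})=(y,v)$. Let $x_{i+1}$ be whichever of $x_i$ and $x_i-(R_i/\tau_i)v$ is closer to $y$, breaking ties arbitrarily.

The *iterates* in Theorem 1 are all the points $z^{k+1}$ from all runs, in the order produced. Every run starts at the last iterate of the preceding run. No step is rejected or recomputed.

## 3. Resolvents

We first recall why the regularized problems are solvable. Let $h=g+\frac\mu2\|\cdot-c\|^2$ with $\mu>0$. The map $Z=(\partial h)^{-1}:V\to\operatorname{dom}g$ is continuous. If $w=-tF(Z(w))$ with $t\in[0,1]$, monotonicity gives
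$$\mu\|Z(w)-Z(0)\|^2\le\langle w,Z(w)-Z(0)\rangle\le\|F(Z(0))\|\,\|Z(w)-Z(0)\|.$$
Since $F$ is bounded on bounded sets, all such $w$ lie in a bounded set. By Schaefer's fixed point theorem, $-F\circ Z$ has a fixed point. Thus $F+\partial h$ has a zero $u$. By strong monotonicity, this zero is unique and
$$\|z-u\|\le\|w\|/\mu\qquad\text{for all }w\in(F+\partial h)(z).\tag{4}$$

By Minty's theorem, $M$ is therefore maximally monotone. In particular, its graph is closed, and both $J_T$ and $\mathrm{Id}-J_T$ are nonexpansive. For $v\in My$ we have $J_T(y+Tv)=y$, so
$$\max\big\{\|y-J_Tx\|,\ \|Tv-(x-J_Tx)\|\big\}\le\|y+Tv-x\|.\tag{5}$$
We also use
$$\|x-J_Tx\|\le\|x-J_{2T}x\|\le\operatorname{dist}(x,S).\tag{6}$$
The second inequality follows from (5) with $y\in S$ and $v=0$. For the first, put $a=x-J_Tx$ and $b=x-J_{2T}x$. Monotonicity gives $\langle2a-b,b-a\rangle\ge0$. Hence $(2\|a\|-\|b\|)(\|a\|-\|b\|)\le0$, which forces $\|a\|\le\|b\|$.

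## 4. Analysis of one run

Fix a run whose input satisfies (2). Let $u_j$ be the zero of $F+\partial h_j$, so that $u_0=J_Tx$. Put
$$d_k=z^k-\bar z^{k-1},\qquad e_k=F(z^k)-F(z^{k-1}).$$
Then $z^k-\bar z^k=\frac34d_k$ and $z^{k+1}-z^k=d_{k+1}-\frac34d_k$. The parameters satisfy
$$\mu_j\rho_j=\frac{\tau}{256(j+1)(j+2)},\qquad\sum_{j\ge0}\mu_j\rho_j=\frac\tau{256},\qquad\sum_{j\ge0}\rho_j\le\frac r{256}.\tag{7}$$

Up to an additive constant,
$$h_{j+1}=h_j+\frac{\mu_j}2\|\cdot-a_j\|^2.\tag{8}$$
The added quadratic has zero gradient at the current iterate $a_j$. Consequently, for every iteration $k$ of stage $j$, including its first,
$$-d_k/\lambda_{k-1}-F(z^{k-1})\in\partial h_j(z^k).\tag{9}$$
For $k=1$, this holds by the initialization. Relation (9) lets the golden ratio iteration continue across a change of stage.

### 4.1 An energy inequality

For stage $j$, define
$$Q_k^j=\frac{\|z^k-z^{k-1}\|^2+\lambda_{k-1}\mu_j\rho_j^2}{16},\qquad E_k^j=4\|\bar z^k-u_j\|^2+\frac1{10}\|d_k\|^2+Q_k^j.$$
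Since $\|z^k-u_j\|\le\|\bar z^k-u_j\|+\frac34\|d_k\|$, the Cauchy–Schwarz inequality gives the first of the bounds
$$\|z^k-u_j\|\le\tfrac52\sqrt{E_k^j},\qquad\|z^k-z^{k-1}\|\le4\sqrt{E_k^j}.\tag{10}$$
The second is immediate.

**Lemma 3.** If iteration $k$ belongs to stage $j$ and $m=\mu_j\lambda_k$, then
$$E_{k+1}^j+\frac1{40}\|d_{k+1}\|^2\le\Big(1-\frac m8\Big)E_k^j+\frac{m\rho_j^2}{16}.$$

*Proof.* Drop the index $j$. Write $B_k=\|\bar z^k-u\|^2$ and $s=z^{k+1}-z^k$. Strong convexity of $h$, relation (9), and monotonicity of $F$ give, respectively,
$$\begin{aligned}
h(u)-h(z^{k+1})&\ge\langle d_{k+1}/\lambda_k+F(z^k),z^{k+1}-u\rangle+\tfrac\mu2\|z^{k+1}-u\|^2,\\
h(z^{k+1})-h(z^k)&\ge-\langle d_k/\lambda_{k-1}+F(z^{k-1}),s\rangle,\\
h(z^k)-h(u)&\ge-\langle F(u),z^k-u\rangle\ge-\langle F(z^k),z^k-u\rangle.
\end{aligned}$$
Add these inequalities and multiply by $2\lambda_k$. With $\theta=\frac{4\lambda_k}{3\lambda_{k-1}}\le\frac32$, we obtain
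$$2\langle d_{k+1},z^{k+1}-u\rangle-2\theta\langle\tfrac34d_k,s\rangle+2\lambda_k\langle e_k,s\rangle+m\|z^{k+1}-u\|^2\le0.$$

Since $\bar z^{k+1}=\bar z^k+\frac14d_{k+1}$ and $d_{k+1}=\frac34d_k+s$, the four terms satisfy
$$\begin{aligned}
2\langle d_{k+1},z^{k+1}-u\rangle&=4B_{k+1}-4B_k+\tfrac74\|d_{k+1}\|^2,\\
-2\theta\langle\tfrac34d_k,s\rangle&\ge\theta\|s\|^2-\theta\|d_{k+1}\|^2,\\
2\lambda_k\langle e_k,s\rangle&\ge-\theta\|s\|^2-\tfrac34\lambda_k\lambda_{k-1}\|e_k\|^2,\\
\|z^{k+1}-u\|^2&=4B_{k+1}-3B_k+\tfrac34\|d_{k+1}\|^2.
\end{aligned}$$
Rule (3) gives $\lambda_k\lambda_{k-1}\|e_k\|^2\le Q_k$. Therefore
$$(1+m)\big(4B_{k+1}+\tfrac14\|d_{k+1}\|^2\big)\le(4+3m)B_k+\tfrac34Q_k.$$
As $0<m\le1$, this implies
$$4B_{k+1}+\tfrac14\|d_{k+1}\|^2\le(1-\tfrac m8)\,4B_k+\tfrac34Q_k.$$
From $s=d_{k+1}-\frac34d_k$ we also have
$$Q_{k+1}\le\tfrac18\|d_{k+1}\|^2+\tfrac9{128}\|d_k\|^2+\tfrac1{16}m\rho^2.$$
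Add the last two inequalities. The claim follows from $\frac14-\frac18=\frac1{10}+\frac1{40}$, $\frac9{128}\le\frac78\cdot\frac1{10}$ and $\frac34\le\frac78\le1-\frac m8$. ∎

### 4.2 The effect of the anchors

**Lemma 4.** Let $K=2560$. For every iteration $k$ of stage $j$, both $E_k^j$ and $E_{k+1}^j$ are at most $K^2\rho_j^2$, and
$$\Big\|v^{k+1}+\frac{z^{k+1}-x}{T}\Big\|\le\|w^{k+1}\|+\tfrac52K\mu_j\rho_j+\frac\tau{32}.\tag{11}$$
All points $z^k$ of the run lie in $\mathbb B(J_Tx,13r)$.

*Proof.* Put $b=y+Tv-x$. Then $d_1=-b$ and $\bar z^1=y+\frac34b$, and (5) gives $\|y-u_0\|\le\|b\|$. By (2),
$$E_1^0\le\big(\tfrac{49}4+\tfrac1{10}\big)\|b\|^2+\tfrac1{16}\rho_0^2\le25r^2=K^2\rho_0^2.$$

Suppose that the energy is at most $K^2\rho_j^2$ at the start of stage $j$. Lemma 3 gives
$$E_{k+1}^j-\tfrac12\rho_j^2\le(1-\tfrac18\mu_j\lambda_k)\big(E_k^j-\tfrac12\rho_j^2\big),$$
so the bound persists throughout the stage. If the stage is completed, its final energy is at most $(\frac12+e^{-16}K^2)\rho_j^2\le2\rho_j^2$.

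By (8), $\mu_j(u_j-a_j)\in(F+\partial h_{j+1})(u_j)$. Hence (10) and (4) yield
$$\|a_j-u_j\|\le4\rho_j,\qquad\|u_{j+1}-u_j\|\le\tfrac12\|a_j-u_j\|\le2\rho_j.\tag{12}$$
Since $\mu_j\rho_j^2$ decreases with $j$, the square root of the energy at the start of stage $j+1$ is at most
$$\sqrt2\rho_j+2\|u_{j+1}-u_j\|\le6\rho_j\le36\rho_{j+1}\le K\rho_{j+1}.$$
This proves the energy bound by induction.

By (10), (12) and (7), each $z^k$ is within $\frac52K\rho_0+2\sum_j\rho_j\le13r$ of $u_0$.

To prove (11), let $z=z^{k+1}$. From (8),
$$v^{k+1}+\frac{z-x}T=w^{k+1}-\sum_{l<j}\mu_l(z-a_l).$$
By (10) and (12),
$$\|z-a_l\|\le\tfrac52K\rho_j+2\sum_{n=l}^{j-1}\rho_n+4\rho_l.$$
Multiply by $\mu_l$, sum over $l<j$, and use $\sum_{l\le n}\mu_l\le2\mu_n$. This gives
$$\sum_{l<j}\mu_l\|z-a_l\|\le\tfrac52K\mu_j\rho_j+8\sum_{l<j}\mu_l\rho_l\le\tfrac52K\mu_j\rho_j+\frac\tau{32}.\qquad∎$$

### 4.3 The length of a stage

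Individual stepsizes can be very small. The next lemma shows that small steps are compensated by earlier large ones. Let $N_j$ be the number of iterations in stage $j$.

**Lemma 5.** Let $\alpha\in[0,1]$. Suppose that for each stage $j$ there is $G_j\ge0$ such that $\|e_k\|\le G_j\|z^k-z^{k-1}\|^\alpha$ at all its iterations $k$, with the convention $0^0=1$. Put
$$\Lambda_{-1}=1,\qquad\Lambda_j=1+\Big(\frac{4G_j\rho_j^\alpha}{\mu_j\rho_j}\Big)^{2/(1+\alpha)}.$$
Then $N_j\le C(\Lambda_j+\Lambda_{j-1})$.

*Proof.* Put $\gamma=\frac98$ and $\ell_j=1/(\mu_j\Lambda_j)$. Consider an iteration $k$ of stage $j$, and let $s=\|z^k-z^{k-1}\|$. Using $a+b\ge a^\alpha b^{1-\alpha}$, we get
$$\frac{s^2}{\ell_j^2}+\frac{\mu_j\rho_j^2}{\ell_j}\ge s^{2\alpha}\mu_j^2\rho_j^{2-2\alpha}\Lambda_j^{1+\alpha}\ge16\|e_k\|^2.$$
So the middle entry of (3) is at least $\min\{\ell_j^2/\lambda_{k-1},\ell_j\}$. Since $1/\mu_j\ge\ell_j$,
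$$\lambda_k\ge\min\{\gamma\lambda_{k-1},\ \ell_j,\ \ell_j^2/\lambda_{k-1}\}.\tag{13}$$

Keeping $j$ fixed, put $t_k=\lambda_k/\ell_j$ and $P_k=\max\{0,\log_\gamma(1/t_k)\}$. We claim that
$$1+P_k-P_{k-1}\le t_k+9t_{k-1}.\tag{14}$$
By (13), one of three cases holds.

- If $t_k\ge1$, then $P_k=0$ and the left side of (14) is at most $1\le t_k$.
- If $\gamma t_{k-1}\le t_k<1$, then $P_k\le P_{k-1}-1$.
- If $1/t_{k-1}\le t_k<1$, then $1+P_k\le1+9\ln t_{k-1}\le9t_{k-1}$.

This proves (14).

Let $k_0$ be the first iteration of the stage. The stepsizes in any initial segment of the stage sum to at most $129/\mu_j$, and $\lambda_{k_0-1}\le2/\mu_j$. Summing (14) shows that the stage is finite and
$$N_j\le P_{k_0-1}+C\Lambda_j.$$

It remains to bound $P_{k_0-1}$. For $j=0$ it is zero, since $\lambda_0=1/\mu_0\ge\ell_0$. For $j\ge1$, put
$$\beta=\tfrac12\mu_{j-1}\ell_{j-1}^2=\frac1{\mu_j\Lambda_{j-1}^2}.$$
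Throughout stage $j-1$ we have $\lambda_{k-1}\le2/\mu_{j-1}$, so (13) gives $\lambda_k\ge\min\{\gamma\lambda_{k-1},\beta\}$.

Suppose that the last stepsize of stage $j-1$ were smaller than $\beta$. Backward induction would give $\lambda_{k-1}\le\lambda_k/\gamma$ throughout that stage. Its stepsizes would then sum to less than $9\beta<128/\mu_{j-1}$, although it was completed. Hence $\lambda_{k_0-1}\ge\beta$, and $P_{k_0-1}\le\log_\gamma\Lambda_{j-1}^2\le18\Lambda_{j-1}$. ∎

### 4.4 The cost of a run

**Proposition 6.** Every run whose input satisfies (2) terminates. If $F$ is $\nu$-Hölder with constant $H$ on $\operatorname{dom}g\cap\mathbb B(J_Tx,13r)$, the number of iterations is at most
$$C\nu^{-5}\big[1+(Hr^\nu/\tau)^{2/(1+\nu)}\big].$$

*Proof.* Let $\omega$ be the modulus of continuity of $F$ on $\operatorname{dom}g\cap\mathbb B(J_Tx,13r)$, and put $\omega_j=\omega(4K\rho_j)$. By (A), these numbers are finite and decrease to zero. By Lemma 4 and (10), every iteration $k$ of stage $j$ satisfies $\|e_k\|,\|e_{k+1}\|\le\omega_j$.

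Apply Lemma 5 with $\alpha=0$ and $G_j=\omega_j$. It shows that every stage is finite. Since $\mu_j\rho_j$ decreases, it also gives
$$\mu_j\rho_j\sqrt{N_j}\le C(\mu_j\rho_j+\omega_{j-1})\qquad(j\ge1).$$

Suppose that stage $j\ge1$ is completed. Summing Lemma 3 over the stage gives $\sum_k\|d_{k+1}\|^2\le C\rho_j^2$. The Cauchy–Schwarz inequality gives $\sum_k\lambda_k^2\ge128^2/(\mu_j^2N_j)$. Hence some iteration $k$ of the stage satisfies
$$\|w^{k+1}\|\le\frac{\|d_{k+1}\|}{\lambda_k}+\omega_j\le C\mu_j\rho_j\sqrt{N_j}+\omega_j\le C(\mu_j\rho_j+\omega_{j-1}).$$
The run did not stop at that iteration, so the left side of (11) exceeds $\tau/16$. Using (7), we conclude that
$$1\le C\Big(\frac1{(j+1)^2}+\frac{\omega_{j-1}}\tau\Big).\tag{15}$$
This is false for large $j$. Therefore the run terminates.

Now assume the Hölder condition. Put $\chi=Hr^\nu/\tau$ and $p=2/(1+\nu)\in[1,2)$. Since $4K\rho_{j-1}\le40r2^{-j}$, we have $\omega_{j-1}/\tau\le40\chi2^{-j\nu}$. By (15), there are at most $C\nu^{-1}\log(2+\chi)$ stages.

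Apply Lemma 5 again, this time with $\alpha=\nu$ and $G_j=H$. By (7) and $\rho_j\le r2^{-j}$,
$$\Lambda_j\le1+\big(1024\,\chi\,(j+2)^22^{-j\nu}\big)^p\le1+C\chi^p(j+2)^42^{-j\nu}.$$
Since $\sum_{j\ge0}(j+2)^42^{-j\nu}\le C\nu^{-5}$ and $\log(2+\chi)\le C(1+\chi^p)$, summing over the stages proves the bound. ∎

## 5. Proof of Theorem 1

**Step 1: the main loop is well defined.** We show by induction that level $i$ starts with
$$v_i\in My_i,\qquad\|v_i\|\le\tau_i,\qquad\|x_i-y_i\|\le r_i/4.\tag{16}$$
This holds for $i=0$, and it implies (2) for the first run of the level.

For $r\ge r_i$ and $T=r/\tau_i$, nonexpansiveness of $\mathrm{Id}-J_T$ and (5) give
$$\|x_i-J_Tx_i\|\le\|x_i-y_i\|+\|y_i-J_Ty_i\|\le\tfrac14r+T\|v_i\|\le\tfrac54r.$$
By (5), the output $(y,v)$ of a run with radius $r$ satisfies
$$\|y-J_Tx_i\|\le\frac r{16},\qquad\|Tv-(x_i-J_Tx_i)\|\le\frac r{16}.\tag{17}$$
Thus $\|y+2Tv-x_i\|\le\frac r{16}+T\|v\|\le\frac{11}8r\le\frac54(2r)$. So (2) still holds after $r$ is doubled, and every run terminates by Proposition 6.

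A radius $r$ is doubled only if $T\|v\|>r/2$. By (17) and (6), this implies
$$\tfrac7{16}r<\|x_i-J_Tx_i\|\le\operatorname{dist}(x_i,S).\tag{18}$$
Hence the level contains finitely many runs. At its end, $\|v_{i+1}\|\le\tau_{i+1}$. The choice of $x_{i+1}$ and the stopping test give $\|x_{i+1}-y_{i+1}\|\le R_i/16=r_{i+1}/4$. This proves (16) for $i+1$.

**Step 2: the radii tend to zero.** Let $z^*\in S$, $T=R_i/\tau_i$ and $(y,v)=(y_{i+1},v_{i+1})$. Since $\langle v,y-z^*\rangle\ge0$,
$$\|x_i-Tv-z^*\|^2\le\|x_i-z^*\|^2-\|y-x_i\|^2+\|y+Tv-x_i\|^2.$$
The algorithm takes $x_{i+1}=x_i-Tv$ only when $\|y+Tv-x_i\|\le\|y-x_i\|$. It takes $x_{i+1}=x_i$ only when $\|y-x_i\|\le R_i/16$. In both cases,
$$\|x_{i+1}-z^*\|^2\le\|x_i-z^*\|^2-\max\big\{0,\ \|y_{i+1}-x_i\|^2-(R_i/16)^2\big\}.\tag{19}$$

In particular, $\operatorname{dist}(x_i,S)\le D$. By (18), $R_i\le\max\{r_i,\frac{32}7D\}$, and hence
$$R_i\le5\bar D\qquad\text{for all }i.\tag{20}$$

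If $R_i>r_i$, then (18) holds for the radius $R_i/2$. By (6) and (17),
$$\|y_{i+1}-x_i\|\ge\tfrac7{32}R_i-\tfrac1{16}R_i=\tfrac5{32}R_i.$$
The decrease in (19) is then at least $\frac{21}{1024}R_i^2\ge R_i^2/49$. Thus, for every $i$,
$$R_i^2\le r_i^2+49\big(\|x_i-z^*\|^2-\|x_{i+1}-z^*\|^2\big).$$
Take $z^*$ nearest to $y_0$, sum over $i$, and use $r_{i+1}=R_i/4$. We obtain
$$\tfrac{15}{16}\sum_iR_i^2\le r_0^2+49D^2,$$
so $R_i\to0$.

**Step 3: proof of (a).** By (19), the sequence $(x_i)$ is bounded. By (16), $x_i-y_i\to0$ and $v_i\to0$. Since the graph of $M$ is closed, $(x_i)$ has a cluster point $z^\infty\in S$. Applying (19) with $z^*=z^\infty$ shows that $x_i\to z^\infty$.

By Lemma 4 and nonexpansiveness of the resolvent, every iterate $z$ of level $i$ satisfies
$$\|z-z^\infty\|\le13R_i+\|x_i-z^\infty\|.\tag{21}$$
The right side tends to zero and each level is finite. This proves (a).

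**Step 4: proof of (b).** Let $z^*$ be the solution nearest to $y_0$. By (19), $\|J_Tx_i-z^*\|\le D$. Together with (20), this shows that every ball $\mathbb B(J_Tx_i,13r)$ occurring in a run lies in $\mathbb B(y_0,67\bar D)$. So the Hölder bound of Proposition 6 applies to all runs.

The number of runs in the first $I\ge1$ levels is
$$\sum_{i<I}\Big(1+\log_2\frac{R_i}{r_i}\Big)=3I-2+\log_2\frac{R_{I-1}}{r_0}\le3I+\log_2\frac{5\bar D}{r_0}.$$
Put $p=2/(1+\nu)$. Within level $i$, the radii double until they reach $R_i$. The sum of $r^{\nu p}$ over the runs of that level is therefore at most $C\nu^{-1}R_i^{\nu p}$. Hence the number of iterations in the first $I$ levels is at most
$$\frac C{\nu^6}\left[I+\log\frac{\bar D}{r_0}+\sum_{i<I}\Big(\frac{HR_i^\nu}{\tau_i}\Big)^p\right].\tag{22}$$

Take $I=\lceil\log_2(\tau_0/\varepsilon)\rceil$. Then $\|v_I\|\le\varepsilon$, so (22) bounds $N(\varepsilon)$. Also $\tau_i>2^{I-1-i}\varepsilon$ for $i<I$, which gives
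$$\sum_{i<I}\Big(\frac{HR_i^\nu}{\tau_i}\Big)^p\le\Big(\frac H\varepsilon\Big)^p\sum_{i<I}2^{-(I-1-i)}R_i^{\nu p}.$$
By (20), the last sum is at most $2(5\bar D)^{\nu p}$. Since $R_i\to0$, it also tends to zero as $I\to\infty$. This proves both assertions of (b).

**Step 5: proof of (c).** Let $i_0$ be the first index with $\tau_{i_0}\le\eta$, so that $\tau_{i_0}>\eta/2$. If a radius $r$ is doubled in a level $i\ge i_0$, then (18), (16) and the error bound give
$$\tfrac7{16}r<\operatorname{dist}(x_i,S)\le\tfrac14r+\kappa\tau_i^q.$$
Thus $R_i\le\max\{r_i,11\kappa\tau_i^q\}$. By induction,
$$R_i\le\max\{5\bar D\,4^{i_0-i},\ 11\kappa\tau_i^q\}\qquad(i\ge i_0).\tag{23}$$
In particular, $R_i=O(\tau_i^q)$. If $q\nu<1$, inserting this into (22) gives $N(\varepsilon)=O(\varepsilon^{-p(1-q\nu)})$.

If $q=\nu=1$, use (20) for $i<i_0$ and (23) for $i\ge i_0$. This yields
$$\sum_{i<I}\frac{R_i}{\tau_i}\le\frac{30\bar D}\eta+11\kappa I,$$
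and (22) gives the stated bound.

Finally, in this case $\|x_{i+1}-x_i\|\le R_i/2=O(2^{-i})$. By (21), all iterates of level $i$ are within $O(2^{-i})$ of $z^\infty$. The first $I$ levels contain $O(I)$ iterations, so the convergence is R-linear. ∎

## 6. Proof of Theorem 2

We construct a monotone operator that is both bounded and Lipschitz and that reveals one coordinate per query. We then apply the resisting-oracle argument of Nemirovski and Yudin [18].

**The operator.** Let $n=k+1$. For $x\in\mathbb R^n$, define
$$\sigma=\max\{0,-\min_ix_i\},\qquad W_0=0,\qquad W_i=\max\{W_{i-1},\,1-\sigma-x_i\}\quad(1\le i\le n).$$
Put $w_i=W_i-W_{i-1}\ge0$ and $\Phi(x)=-w$. Then
$$\|\Phi(x)\|_1=W_n=\max\{0,\,1-\sigma-\min_ix_i\}\le1,$$
with $W_n=1$ whenever $\min_ix_i\le0$. In particular, $\sigma(1-W_n)=0$. The definition also gives three properties:

1. $\Phi(\mathbf 1)=0$, where $\mathbf 1=(1,\dots,1)$.
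2. If $x_n=0$, then $\|\Phi(x)\|\ge n^{-1/2}$.
3. If $x_i=0$ for all $i\ge t$, then $\Phi_i(x)=0$ for all $i>t$.

To prove monotonicity, put $s_i=W_i-(1-\sigma-x_i)$. Then $s_i\ge0$ and $s_iw_i=0$. Denote by primes the quantities belonging to a second point $x'$. Since $x_i=1-\sigma-W_i+s_i$,
$$\langle\Phi(x)-\Phi(x'),x-x'\rangle=(\sigma-\sigma')(W_n-W_n')-\langle w-w',s-s'\rangle+\sum_i(w_i-w_i')(W_i-W_i').$$
The three terms on the right are, respectively,
$$\sigma(1-W_n')+\sigma'(1-W_n),\qquad\langle w,s'\rangle+\langle w',s\rangle,\qquad\tfrac12\|w-w'\|^2+\tfrac12(W_n-W_n')^2.$$
The first two are nonnegative, so
$$\langle\Phi(x)-\Phi(x'),x-x'\rangle\ge\tfrac12\|\Phi(x)-\Phi(x')\|^2.$$
Thus $\Phi$ is monotone and $2$-Lipschitz. As $\|\Phi\|\le1$ everywhere,
$$\|\Phi(x)-\Phi(x')\|\le2\min\{1,\|x-x'\|\}\le2\|x-x'\|^\nu.$$

**The oracle.** Let $\delta=D/\sqrt n$. For a $2n\times n$ matrix $U$ with orthonormal columns $U_1,\dots,U_n$, define
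$$F(z)=\tfrac12H\delta^\nu\,U\,\Phi(U^\top z/\delta).$$
This operator is monotone and $\nu$-Hölder with constant $H$. By property 1, it vanishes at $\delta U\mathbf 1$, which has norm $D$.

We may assume that the algorithm makes exactly $k$ queries $\xi_1,\dots,\xi_k$. Denote its output by $\xi_n$. Once $\xi_t$ is announced, choose a unit vector $U_t$ orthogonal to $\xi_1,\dots,\xi_t$ and to $U_1,\dots,U_{t-1}$. This is possible in dimension $2n$.

With this rule, the coordinates of $U^\top\xi_t$ with index at least $t$ vanish. By property 3, $F(\xi_t)$ depends only on the columns $U_1,\dots,U_t$ already chosen. All answers are therefore consistent with the final operator $F$.

The last coordinate of $U^\top\xi_n$ is zero. Property 2 gives
$$\|F(\xi_n)\|\ge\tfrac12H\delta^\nu n^{-1/2}=\frac{HD^\nu}{2(k+1)^{(1+\nu)/2}}.\qquad∎$$

**Corollary 7.** Fix $\nu\in(0,1]$ and let $0<\varepsilon\le HD^\nu/4$. Consider monotone operators that are $\nu$-Hölder with constant $H$ and have a zero within distance $D$ of the starting point. The dimension-independent deterministic oracle complexity of finding $z$ with $\|F(z)\|\le\varepsilon$ is
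$$\Theta_\nu\big((HD^\nu/\varepsilon)^{2/(1+\nu)}\big).$$

*Proof.* The lower bound is Theorem 2. For the upper bound, apply Theorem 1(b) with $r_0=D$. Since $\tau_0\le HD^\nu$, the logarithmic terms are absorbed by the leading term. ∎
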